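\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{The assignment function, and an elementary proof of Serre's dispersive estimate in gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a mono-atomic gas, D. Serre proved that the mass and the initial moment of inertia control the space-time integral of $t\rho^{\frac1d}p$. His argument combines projective transformations with Compensated Integrability. We give a short proof which needs neither, and in which no auxiliary equation is solved.

We apply the virial identity for $N$ independent copies of the flow to one explicit convex function, the value of the best assignment of $N$ points to a grid. Exchanging two of the points bounds its Laplacian from below, and this produces the factor $\rho^{\frac1d}$. The method also covers the Boltzmann equation.
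\end{abstract}

\paragraph{Notations.} The unit ball of $\R^d$ is $B$ and its volume is $|B|$. We write $g_\eps$ for the centred Gaussian density on $\R^d$ with covariance $\eps^2I_d$, and $Z$ for a random vector with density $g_1$. Expectation is denoted by $\E$, and
$$\kappa:=\E\,(Z_1-1)_+=0.0833\ldots$$
A point of $(\R^d)^N$ is written $X=(x_1,\ldots,x_N)$. Its Euclidean norm is $|X|$, and $\Delta_i$ is the Laplacian in $x_i$. For symmetric matrices, $A:A'=\Tr(AA')$.

\section{Introduction}

The density $\rho\ge0$, velocity $u$ and pressure $p\ge0$ of an inviscid gas in $(0,t_{\max})\times\R^d$, where $t_{\max}\le+\infty$, satisfy
\begin{equation}\label{eq:Euler}
\partial_t\rho+{\rm div}(\rho u)=0,\qquad\partial_t(\rho u)+{\rm Div}(\rho u\otimes u)+\nabla p=0.
\end{equation}
When the gas is mono-atomic, isentropic or not, its internal energy per unit volume is $\frac d2p$. The mass, the energy and (twice) the moment of inertia are then
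$$M=\int\rho\,dx,\qquad E(t)=\frac12\int(\rho|u|^2+d\,p)\,dx,\qquad J(t)=\int\rho|x|^2dx.$$
The main theorem of Serre's paper \cite[Theorem 3.2]{Proj} states that
\begin{equation}\label{eq:main}
\int_0^{t_{\max}}t\,dt\int\rho^{\frac1d}p\,dx\le c_dM^{\frac1d}\left(\frac14\iint\rho_0(x)\rho_0(x')|x-x'|^2dx\,dx'\right)^{\frac12},
\end{equation}
where $\rho_0$ is the initial density and $c_d$ depends on the dimension only.

The proof in \cite{Proj} moves the flow by a family of projective maps of space-time, applies Compensated Integrability to each image, and lets the parameter tend to infinity. The depth lies in Compensated Integrability, a determinant inequality for positive tensors \cite{DPT,JMPA} which rests on Brenier's theorem and the Monge--Amp\`ere equation. Pham \cite{Pham} reproved that inequality for smooth, uniformly positive tensors in bounded domains by the Alexandrov--Bakelman--Pucci method, which solves a linear elliptic problem instead. On both routes the test function is supplied by an existence theorem in $1+d$ variables, and the inequality must then be carried over to rough tensors in an unbounded slab. We know of no earlier proof of (\ref{eq:main}) that avoids this inequality.

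\bigskip

Here the test function is written down, and it depends neither on time nor on the flow. It is
$$F(x_1,\ldots,x_N)=\max_{\pi\in\mathfrak S_N}\sum_{i=1}^Nx_i\cdot y_{\pi(i)},$$
where the $y_j$ fill a cubic grid. Because $F$ is convex, the convective term in the $N$-particle virial identity can be discarded. The pressure term contains $\Delta_1F$. If $K$ particles are close to $x_1$, they occupy $K$ different sites of the grid, so one of them has a site at a distance of order at least $K^{\frac1d}$ from that of $x_1$. Exchanging the two shows that $F$ bends by this much near $x_1$. Besides this observation, the proof uses only the weak law of large numbers and Fatou's lemma. It yields (\ref{eq:main}) with $c_d=10\sqrt d$ (Theorem \ref{th:main}).

\bigskip

Several ingredients have a history. Testing a tensor power of a solution against a convex weight is the interaction Morawetz method; see Colliander, Grillakis \& Tzirakis \cite{CGT} for Schr\"odinger equations and Moini \cite{Moini} for kinetic ones. The function $F$ is the discrete form of the maximal correlation functional of optimal transport, for which see \cite{Sant}. Berman \cite{Berman} used assignments to lattice points, and the associated permanents, to construct solutions of Monge--Amp\`ere equations as $N\to\infty$. Our exchange is the usual monotonicity argument for optimal assignments, and Proposition \ref{p:exchange} is a discrete relative of Alexandrov's estimate of a convex function by the size of its gradient image. Inequality (\ref{eq:pseudo}) is classical; see Chemin \cite{Chemin} and the comments in \cite{Proj}. Among recent variants of Serre's method, Hong, Peng \& Zhu \cite{HPZ} estimate the pressure of a viscous gas with test maps taken from weak optimal transport, and Monge--Amp\`ere potentials defined fibre by fibre appear in OpenAI's work on local smoothing, as presented by Wang \cite{Wang}. No result of these papers is used below. Our contribution is the use of $F$ as a virial weight, together with the direct bound on its Laplacian.

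\paragraph{Plan of the paper.} Section \ref{s:F} studies $F$ and involves no dynamics. Section \ref{s:gas} completes the proof of (\ref{eq:main}). Section \ref{s:Bolt}, which is not needed for (\ref{eq:main}), treats anisotropic stresses and recovers the estimate of \cite{Proj} for rarefied gases.

\paragraph{Warning.} No smoothness is assumed. We call a flow {\em admissible} if it solves (\ref{eq:Euler}) in the sense of distributions with initial density $\rho_0$, if $M$ is finite and constant, if $E(t)\le E(0)<\infty$ is non-increasing, and if $J(t)$ is finite.\footnote{It suffices that $J(0)$ be finite. The function $\varphi=|x|^2/(1+\delta|x|^2)$ satisfies $|\nabla\varphi|^2\le4\varphi$, so the mass equation gives $\frac d{dt}\int\rho\varphi\le2(2E(0)\int\rho\varphi)^{1/2}$. Letting $\delta\to0$, we get $J(t)^{1/2}\le J(0)^{1/2}+t(2E(0))^{1/2}$.} All of this is required in \cite{Proj}. The local energy inequality imposed there will not be used.

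\section{The assignment function}\label{s:F}

\subsection{Definition and upper bounds}

Let $n\ge1$ be an integer and $N=n^d$. Translate the grid $\{1,\ldots,n\}^d$ so that its centre is the origin, and list its points as $Y=(y_1,\ldots,y_N)$. Then
\begin{equation}\label{eq:Y}
|Y|^2=Nd\,\frac{n^2-1}{12}\le\frac{Ndn^2}{12}\,.
\end{equation}
The function $F$ of the introduction is symmetric in $x_1,\ldots,x_N$. Being a maximum of linear forms of norm $|Y|$, it is convex, subadditive, positively homogeneous and $|Y|$-Lipschitz.

Given $\eps>0$, let $G$ be the convolution of $F$ with $g_\eps$ in each of the $N$ variables. It is smooth, symmetric and convex, and its gradient and Hessian are bounded. Jensen's inequality gives
\begin{equation}\label{eq:G1}
F(X)\le G(X)\le|Y|\,(|X|^2+Nd\eps^2)^{\frac12}.
\end{equation}
For $s>0$ and $H\in(\R^d)^N$, subadditivity gives $G(X+sH)\le G(X)+sF(H)$. Hence $H\cdot\nabla G(X)\le F(H)$, and
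\begin{equation}\label{eq:G2}
H\cdot\nabla G(X)-G(X)\le F(H)-F(X)\le|Y|\,|H-X|.
\end{equation}

\subsection{Exchanging two particles}

\begin{quote}
\begin{prop}\label{p:exchange}
Fix $x_2,\ldots,x_N$ and set $f=F(\cdot,x_2,\ldots,x_N)$. For $x\in\R^d$, let $K$ be the number of indices $k\ge2$ such that $|x_k-x|\le\eps$. Then
$$\Delta(f*g_\eps)(x)\ge\frac\kappa\eps\left(\Big(\frac K{|B|}\Big)^{\frac1d}-\frac{\sqrt d}2\right).$$
\end{prop}
\end{quote}

\bepr
The left-hand side is non-negative by convexity, so we may assume $K\ge1$. Renumber the grid so that the identity is an optimal assignment for $(x,x_2,\ldots,x_N)$. Among the $K$ indices, choose $k$ for which $w:=y_k-y_1$ is longest. The unit cubes centred at the $K$ corresponding sites do not overlap, and they lie in the ball of centre $y_1$ and radius $|w|+\frac{\sqrt d}2$. Comparing volumes,
$$|w|\ge\Big(\frac K{|B|}\Big)^{\frac1d}-\frac{\sqrt d}2\,.$$
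Now move $x$ to $x+z$, and try two assignments: the identity, and the transposition of $1$ and $k$. This gives
$$f(x+z)-f(x)-z\cdot y_1\ge\max\{0,(x+z-x_k)\cdot w\}\ge(z\cdot w-\eps|w|)_+.$$
Taking $z=\eps Z$ and averaging, we find $\E f(x+\eps Z)-f(x)\ge\kappa\eps|w|$. Finally, one integration by parts against the Gaussian, followed by the convexity of $f$, gives
$$\eps^2\Delta(f*g_\eps)(x)=\E\,[\eps Z\cdot\nabla f(x+\eps Z)]\ge\E f(x+\eps Z)-f(x).$$
The three inequalities together prove the claim.
\enpr

\subsection{Averaging over the other particles}

Let $\rho$ be a probability density on $\R^d$ with finite second moment. Define the smooth convex function
\begin{equation}\label{eq:phi}
\phi_n(x)=\int G(x,x_2,\ldots,x_N)\,\rho(x_2)\cdots\rho(x_N)\,dx_2\cdots dx_N,
\end{equation}
and let $\rho_\eps(x)$ be the mean value of $\rho*g_\eps$ over the ball $x+\eps B$.

\begin{quote}
\begin{prop}\label{p:average}
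For every $\eps>0$ and $x\in\R^d$,
$$\liminf_{n\to\infty}\frac1n\,\Delta\phi_n(x)\ge\kappa\,\rho_\eps(x)^{\frac1d}.$$
\end{prop}
\end{quote}

\bepr
We have $\phi_n=\E\,[f*g_\eps]$, where the points $x_2,\ldots,x_N$ that define $f$ are drawn independently with density $\rho*g_\eps$. Since $n=N^{\frac1d}$, Proposition \ref{p:exchange} gives
$$\frac1n\,\Delta\phi_n(x)\ge\kappa\,\E\Big(\frac K{N\eps^d|B|}\Big)^{\frac1d}-\frac{\kappa\sqrt d}{2\eps n}\,.$$
The ratio $K/N$ lies in $[0,1]$. By the law of large numbers, it converges in probability to $\eps^d|B|\rho_\eps(x)$.
\enpr

\section{Application to gas dynamics}\label{s:gas}

Consider an admissible flow with $M>0$. Dividing $\rho$ and $p$ by $M$ preserves admissibility, and divides both sides of (\ref{eq:main}) by $M^{1+\frac1d}$. After a translation, we may therefore assume
\begin{equation}\label{eq:norm}
M=1,\quad\int x\rho_0\,dx=0,\quad\hbox{so that}\quad\frac14\iint\rho_0(x)\rho_0(x')|x-x'|^2dx\,dx'=\frac{J(0)}2\,.
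\end{equation}

\subsection{The virial identity for $N$ particles}

On $(\R^d)^N$, introduce the probability measure and the velocity field
$$d\mu_t=\rho(t,x_1)\cdots\rho(t,x_N)\,dX,\qquad U=(u(t,x_1),\ldots,u(t,x_N)).$$
For a function $\Phi(X)$, set
$$Q_\Phi(t)=\int{\rm D}^2\Phi(U,U)\,d\mu_t+\sum_{i=1}^N\int\Delta_i\Phi\;p(t,x_i)\prod_{k\ne i}\rho(t,x_k)\,dX.$$

\begin{quote}
\begin{prop}\label{p:virial}
If $\Phi$ is smooth with bounded Hessian, then for almost every $\tau\in(0,t_{\max})$,
\begin{equation}\label{eq:virial}
\int_0^\tau t\,Q_\Phi(t)\,dt=\int(\tau U\cdot\nabla\Phi-\Phi)\,d\mu_\tau+\int\Phi\,d\mu_0.
\end{equation}
\end{prop}
\end{quote}

\bepr
Let $\varphi\in C_c^\infty(\R^d)$, and test the two equations (\ref{eq:Euler}) against $\varphi$ and $\nabla\varphi$ respectively. Up to a null set of times, $a(t)=\int\rho\varphi\,dx$ is a $W^{2,\infty}$ function, with $a(0)=\int\rho_0\varphi\,dx$ and
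$$a'=\int\rho u\cdot\nabla\varphi\,dx,\qquad a''=\int(\rho\,{\rm D}^2\varphi(u,u)+p\Delta\varphi)\,dx.$$
If $\Phi=\varphi_1(x_1)\cdots\varphi_N(x_N)$, then $V(t)=\int\Phi\,d\mu_t$ is a product of $N$ such functions. Leibniz's rule gives $V'=\int U\cdot\nabla\Phi\,d\mu_t$ and $V''=Q_\Phi$, and (\ref{eq:virial}) reads
$$\int_0^\tau tV''dt=\tau V'(\tau)-V(\tau)+V(0).$$
Sums of such products are dense in $C_c^\infty$ for the $C^2$ norm. As mass and energy are bounded, (\ref{eq:virial}) extends to $\Phi\in C_c^\infty$.

In general, apply this to $\chi(X/j)\Phi(X)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. These functions, their gradients and their Hessians are $O(1+|X|^2)$, $O(1+|X|)$ and $O(1)$, uniformly in $j\ge1$. Since $J(0)$, $J(\tau)$ and $\sup E$ are finite, dominated convergence applies as $j\to\infty$.
\enpr

\subsection{The mono-atomic estimate}

We apply (\ref{eq:virial}) twice. First take $N=1$ and $\Phi=|x|^2$. For a mono-atomic gas $Q_\Phi=4E$, and $E$ is non-increasing. Thus, at time $\tau$,
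$$2\tau\int\rho u\cdot x\,dx-J(\tau)+J(0)=4\int_0^\tau tE(t)\,dt\ge2\tau^2E(\tau)\ge\tau^2\int\rho|u|^2dx,$$
that is,
\begin{equation}\label{eq:pseudo}
\int\rho|\tau u-x|^2dx\le J(0).
\end{equation}

Next take $N=n^d$ and $\Phi=G$. Let $\phi_n(t,\cdot)$ be the function (\ref{eq:phi}) associated with $\rho(t,\cdot)$. The convexity and the symmetry of $G$ give
$$Q_G(t)\ge N\int p\,\Delta\phi_n\,dx.$$
By (\ref{eq:G2}) with $H=\tau U$, the Cauchy--Schwarz inequality and (\ref{eq:pseudo}),
$$\int(\tau U\cdot\nabla G-G)\,d\mu_\tau\le|Y|\left(\int|\tau U-X|^2d\mu_\tau\right)^{\frac12}\le|Y|\sqrt{NJ(0)}.$$
Similarly, (\ref{eq:G1}) gives $\int G\,d\mu_0\le|Y|\sqrt{N(J(0)+d\eps^2)}$. Insert these three bounds in (\ref{eq:virial}), use (\ref{eq:Y}), and divide by $Nn$:
\begin{equation}\label{eq:finite}
\int_0^\tau t\,dt\int p\,\frac{\Delta\phi_n}n\,dx\le\sqrt{\frac d3\,(J(0)+d\eps^2)}\,.
\end{equation}
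The integrand is non-negative. Letting $n\to\infty$, Fatou's lemma and Proposition \ref{p:average} yield
$$\kappa\int_0^\tau t\,dt\int\rho_\eps^{\frac1d}p\,dx\le\sqrt{\frac d3\,(J(0)+d\eps^2)}\,.$$
This holds for almost every $\tau$, hence for every $\tau$ by monotonicity. Now $\rho_\eps$ is the convolution of $\rho$ in $x$ with an approximate identity. It converges to $\rho$ in $L^1((0,\tau)\times\R^d)$, and so almost everywhere along a sequence $\eps\to0$. Using Fatou's lemma again, and then letting $\tau\to t_{\max}$, we obtain
$$\int_0^{t_{\max}}t\,dt\int\rho^{\frac1d}p\,dx\le\frac1\kappa\sqrt{\frac{2d}3}\,\sqrt{\frac{J(0)}2}\,.$$
In view of (\ref{eq:norm}) and of $\kappa^{-1}\sqrt{2/3}<10$, we have proved Serre's theorem.

\begin{quote}
\begin{thm}\label{th:main}
Let $d\ge1$ and $t_{\max}\le+\infty$. Every admissible flow of a mono-atomic gas in $(0,t_{\max})\times\R^d$, isentropic or not, satisfies
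$$\int_0^{t_{\max}}t\,dt\int\rho^{\frac1d}p\,dx\le10\sqrt d\,M^{\frac1d}\left(\frac14\iint\rho_0(x)\rho_0(x')|x-x'|^2dx\,dx'\right)^{\frac12}.$$
\end{thm}
\end{quote}

\paragraph{Comments.}
\begin{enumerate}
\item The weight $t$, which comes from a projective map in \cite{Proj}, is here the kernel of the remainder in Taylor's formula. Without it, the proof of Proposition \ref{p:virial} shows that $\int_s^\tau Q_G\,dt$ is the increment of $\int U\cdot\nabla G\,d\mu_t$, a quantity of modulus at most $|Y|\sqrt{2NE(0)}$. The same limits then give the earlier estimate of \cite{DPT}:
$$\int_0^{t_{\max}}dt\int\rho^{\frac1d}p\,dx\le10\sqrt d\,M^{\frac1d}\sqrt{ME(0)}.$$
\item Apart from the integrability of $p$, the equation of state was used only for (\ref{eq:pseudo}), where the inequality $Q_{|x|^2}\ge4E$ is enough. The theorem therefore holds for every ideal gas with adiabatic constant $\gamma\ge1+\frac2d$, as in \cite{Proj}.
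\item The theorem of \cite{Proj} leaves $c_d$ unspecified, and we have not optimised it. Compensated Integrability gives a smaller numerical value than ours.
\end{enumerate}

\section{Rarefied gases}\label{s:Bolt}

Replace $\nabla p$ in (\ref{eq:Euler}) by ${\rm Div}(\sigma+\Sigma)$, where $\sigma(t,x)$ is a function and $\Sigma(t)$ a measure in $x$, both with values in the positive semi-definite symmetric matrices. Admissibility is defined as before, with
$$E(t)=\frac12\int(\rho|u|^2+\Tr\sigma)\,dx+\frac12\int\Tr\Sigma(t,dx).$$
The renormalized solutions $h(t,x,\xi)$ of the Boltzmann equation considered in \cite{Proj} provide such flows, according to Lions \& Masmoudi \cite{LM}. There $\Sigma$ is the defect measure, and
$$\rho=\int h\,d\xi,\qquad\rho u=\int h\xi\,d\xi,\qquad\sigma=\int h\,(\xi-u)\otimes(\xi-u)\,d\xi.$$
The determinant of the mass-momentum tensor equals $\rho\det\sigma$. To estimate it, we need an affine form of Proposition \ref{p:average}.

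\begin{quote}
\begin{prop}\label{p:affine}
Let $A$ be symmetric positive definite with $\det A=1$. For every $\eps>0$ and $x\in\R^d$, the functions (\ref{eq:phi}) satisfy
$$\liminf_{n\to\infty}\frac1n\,A:{\rm D}^2\phi_n(x)\ge\kappa\,\big(g_\eps*(\rho*g_\eps)^{\frac1d}\big)(x).$$
\end{prop}
\end{quote}

\bepr
Set $L=A^{\frac12}$. The function $z\mapsto f(Lz)$ has the same form as $f$, with particles $L^{-1}x_k$ and sites $Ly_j$. These sites are the centres of non-overlapping cells of unit volume and of radius at most $R=\|L\|\sqrt d/2$. Nothing else about the grid entered the proof of Proposition \ref{p:exchange}. That proof, with $r>0$ in place of $\eps$, thus gives
$$A:{\rm D}^2(f*g_{r,A})(x')\ge\frac\kappa r\left(\Big(\frac K{|B|}\Big)^{\frac1d}-R\right).$$
Here $g_{r,A}$ is the centred Gaussian of covariance $r^2A$, and $K$ counts the $x_k$ in the ellipsoid $x'+rLB$.

For small $r$ we have $g_\eps=q_r*g_{r,A}$, where $q_r$ is the centred Gaussian of covariance $\eps^2I_d-r^2A$. Hence $A:{\rm D}^2\phi_n$ is the convolution of $q_r$ with the non-negative function $\E\,[A:{\rm D}^2(f*g_{r,A})]$. The law of large numbers and Fatou's lemma give
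$$\liminf_{n\to\infty}\frac1n\,A:{\rm D}^2\phi_n(x)\ge\kappa\int q_r(x-x')\left(\frac1{r^d|B|}\int_{x'+rLB}\rho*g_\eps\right)^{\frac1d}dx'.$$
Let $r\to0$, and use the continuity of $\rho*g_\eps$ and Fatou's lemma.
\enpr

\bigskip

Proposition \ref{p:virial} and its proof remain valid when $p\Delta_i\Phi$ is replaced by $(\sigma+\Sigma):{\rm D}_i^2\Phi$. We still have $Q_{|x|^2}=4E$, and therefore (\ref{eq:pseudo}). The contribution of $\Sigma$ to $Q_G$ is non-negative, so (\ref{eq:finite}) holds with $\sigma:{\rm D}^2\phi_n$ in place of $p\Delta\phi_n$. At each point where $\det\sigma>0$, apply Proposition \ref{p:affine} with $A=\sigma/(\det\sigma)^{\frac1d}$. By Fatou's lemma,
$$\kappa\int_0^\tau t\,dt\int(\det\sigma)^{\frac1d}\;g_\eps*(\rho*g_\eps)^{\frac1d}\,dx\le\sqrt{\frac d3\,(J(0)+d\eps^2)}\,.$$
Since $|a^{\frac1d}-b^{\frac1d}|^d\le|a-b|$ for $a,b\ge0$, the function $g_\eps*(\rho*g_\eps)^{\frac1d}$ tends to $\rho^{\frac1d}$ in $L^d((0,\tau)\times\R^d)$. Passing to the limit as in Section \ref{s:gas}, we arrive at the following statement, which contains \cite[Theorem 4.1]{Proj}.

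\begin{quote}
\begin{thm}\label{th:Boltz}
Every admissible flow with stress $\sigma+\Sigma$ satisfies
$$\int_0^{t_{\max}}t\,dt\int(\rho\det\sigma)^{\frac1d}dx\le10\sqrt d\,M^{\frac1d}\left(\frac14\iint\rho_0(x)\rho_0(x')|x-x'|^2dx\,dx'\right)^{\frac12}.$$
\end{thm}
\end{quote}

\begin{thebibliography}{99}

\bibitem{Berman} R. J. Berman. Statistical mechanics of permanents, real Monge--Amp\`ere equations and optimal transport. arXiv:1302.4045 (2013).

\bibitem{Chemin} J.-Y. Chemin. Dynamique des gaz \`a masse totale finie. {\em Asymptotic Anal.}, {\bf 3} (1990), pp 215--220.

\bibitem{CGT} J. Colliander, M. Grillakis, N. Tzirakis. Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations. arXiv:0807.0871 (2008).

\bibitem{HPZ} G. Hong, H. Peng, C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843 (2026).

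\bibitem{LM} P.-L. Lions, N. Masmoudi. From the Boltzmann equations to the equations of incompressible fluid mechanics, II. {\em Arch. Rational Mech. Anal.}, {\bf 158} (2001), pp 195--211.

\bibitem{Moini} N. Moini. Kinetic interaction Morawetz and concentration estimates. arXiv:2109.05004 (2021).

\bibitem{Pham} D. Pham. Some geometric inequalities by the ABP method. arXiv:2305.05819 (2023).

\bibitem{Sant} F. Santambrogio. Dealing with moment measures via entropy and optimal transport. arXiv:1507.04187 (2015).

\bibitem{DPT} D. Serre. Divergence-free positive symmetric tensors and fluid dynamics. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 35} (2018), pp 1209--1234.

\bibitem{JMPA} D. Serre. Compensated integrability. Applications to the Vlasov--Poisson equation and other models of mathematical physics. {\em J. Math. Pures Appl.}, {\bf 127} (2019), pp 67--88.

\bibitem{Proj} D. Serre. Projective properties of Divergence-free symmetric tensors, and new dispersive estimates in gas dynamics. arXiv:2108.00767 (2021).

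\bibitem{Wang} X. Wang. OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective. arXiv:2611.30274 (2026).

\end{thebibliography}

\end{document}
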